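\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\title{\bf Continuation criteria for incompressible fluids with odd viscosity:\\ the strain alone, or the density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Planar non-homogeneous incompressible fluids with odd viscosity admit local strong solutions in $H^s$, $s>2$, by a theorem of Fanelli, Granero-Belinch\'on and Scrobogna. The continuation criteria in that theorem ask for simultaneous bounds on the velocity, the density and the pressure.

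We prove that a single scale-invariant bound is enough. The solution can be continued as long as the symmetric part of the velocity gradient belongs to $L^1_t(L^\infty_x)$. It can also be continued as long as the Hessian of the density belongs to $L^1_t(L^\infty_x)$, with no assumption on the velocity. A third criterion involves only the vorticity and the Laplacian of the density. The first two rest on estimates along the level lines of the density. The results extend to general odd viscosity laws. They also show that a singularity of the two-dimensional ideal MHD equations requires the divergence of $\int\|\nabla B\|_{L^\infty}\dd t$, where $B$ is the magnetic field.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35B60, 35B44, 76B03, 76W05 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize odd viscosity; variable density; continuation criteria; Els\"asser variables; tangential regularity; ideal MHD.}

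\tableofcontents

\section{Introduction}

This paper asks which quantities must become large when a non-homogeneous incompressible fluid with odd viscosity loses its regularity. We first describe the physical setting.

\subsection{Odd viscosity}

When the microscopic dynamics of a fluid is not invariant under time reversal, its viscosity tensor may have a skew-symmetric part, called \emph{odd viscosity}. In the plane this is compatible with isotropy, as observed by Avron \cite{Avron}. Quantum Hall fluids and chiral active fluids are typical examples. The corresponding stress is a rotated copy of the strain-rate tensor $\DD u=(\nabla u+{}^t\nabla u)/2$, and it does no work. It thus puts second derivatives of the velocity $u$ into the equations without providing any dissipation.

If the density is constant, the odd force is a gradient, and one recovers the globally well-posed $2$-D Euler equations. For variable density, it is not known whether smooth solutions are global.

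\subsection{Earlier results}\label{ss:earlier}

The strong solution theory starts with Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS}. They proved local existence and uniqueness for system \eqref{eq:odd} below, with $u\in H^s$, $\rho-1\in H^{s+1}$ and $s>2$. Denoting by $\pi$ the pressure and by $\om$ the vorticity, they also showed that the solution extends beyond $T<+\infty$ if
\begin{equation}\label{eq:old}
\int_0^T\Big(\|\nabla u\|_{\infty}^2+\|\nabla\rho\|_{\infty}^s+\|\nabla\rho\|_{\infty}^{\max\{2,s-1\}}\|\nabla u\|_{\infty}+\|\Delta\rho\|_{\infty}+\|\nabla(\pi-\rho\om)\|_{\infty}^{\frac s{s-1}}\Big)\dd t<+\infty,
\end{equation}
or if a similar five-term condition involving $\nabla\pi$ holds.

Fanelli and Vasseur \cite{FV} included the full odd stress tensor and discovered an Els\"asser formulation of the equations. From it they obtained well-posedness in the spaces $B^s_{\infty,r}$, a blow-up criterion in that framework and a lower bound for the lifespan. Pageard \cite{Pageard} extended the Els\"asser formulation and the $H^s$ theory to general density-dependent viscosity coefficients. To the best of our knowledge, no criterion for these models involves only the $L^1_t(L^\infty_x)$ norm of the velocity gradient, or only the density.

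Two neighbouring systems give useful points of comparison. For the density-dependent Euler equations, the condition $\nabla u\in L^1_t(L^\infty_x)$ suffices, by Bae, Lee and Shin \cite{BLS}; see \cite{Fanelli,Pan} for later developments. For ideal MHD, with velocity $v$ and magnetic field $B$, Caflisch, Klapper and Steele \cite{CKS} proved a Beale--Kato--Majda criterion \cite{BKM} involving both $\curl v$ and $\curl B$. Ohkitani \cite{Ohkitani} pointed out that smoothness of $B$ entails smoothness of $v$. The closest results to ours are those of Cobb and Fanelli \cite{CF}, who showed that either of the conditions
\begin{equation}\label{eq:CF}
\nabla^2v\in L^1_t(L^\infty_x),\qquad\qquad \curl(v\pm B)\in L^1_t(B^0_{\infty,1})
\end{equation}
is sufficient. They also remarked that, in the plane, strong enough bounds on $B$ alone control the vorticity.

\subsection{The model and the main results}

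\subsubsection{The equations}

We consider the system of \cite{FGS}, posed on $\R^2$, with the odd viscosity coefficient normalised to $1$:
\begin{equation}\label{eq:odd}
\left\{\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\pi+\nabla\cdot(\rho\nabla u^\perp)=0\\
&\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
Following \cite{FV}, set $U=u-\nabla^\perp\log\rho$ and $\Pi=\pi-\rho\om$. As recalled in Section \ref{s:proof}, these unknowns solve
\begin{equation}\label{eq:els}
\left\{\begin{aligned}
&\pa_t\rho+u\cdot\nabla\rho=\pa_t\rho+U\cdot\nabla\rho=0\\
&\rho\,(\pa_tu+U\cdot\nabla u)+\nabla\Pi=0\\
&\rho\,(\pa_tU+u\cdot\nabla U)+\nabla\Pi=0\\
&\nabla\cdot u=\nabla\cdot U=0.
\end{aligned}\right.
\end{equation}

\subsubsection{Main result}

The existence and uniqueness part of the next statement is taken from \cite{FGS}. The three criteria are our contribution.

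\begin{theorem}\label{th:main}
Let $s>2$. Let $\rho_0\geq\rho_*>0$ with $\rho_0-1\in H^{s+1}(\R^2)$, and let $u_0\in H^s(\R^2)$ be divergence-free. Let $(\rho,u,\nabla\pi)$ be the unique maximal solution of \eqref{eq:odd} with
\[
(\rho-1,u,\nabla\pi)\in C\big([0,T^*[\,;H^{s+1}\times H^s\times H^{s-2}\big).
\]
Let $T\leq T^*$ be finite, and assume any one of the following conditions:
\begin{enumerate}[\rm(i)]
\item $\displaystyle\int_0^T\|\DD u(t)\|_{L^\infty}\dd t<+\infty$;
\item $\displaystyle\int_0^T\|\nabla^2\rho(t)\|_{L^\infty}\dd t<+\infty$;
\item $\displaystyle\int_0^T\big(\|\om(t)\|_{L^\infty}+\|\Delta\rho(t)\|_{L^\infty}\big)\dd t<+\infty$.
\end{enumerate}
Then $T<T^*$. Equivalently, if $T^*$ is finite, all three integrals diverge at $T=T^*$.
\end{theorem}

We add some comments on this statement.

\begin{rem}
Each of the two conditions of \cite{FGS} implies both (i) and (iii). In (i), four of the five terms of \eqref{eq:old} have disappeared. In the remaining one, the exponent $2$ is lowered to $1$ and only the symmetric part of the gradient is kept. Thus (i) is the exact analogue of Ponce's criterion \cite{Ponce} for the Euler equations. Unlike \eqref{eq:old}, the three integrals do not depend on $s$ and are invariant under the scaling $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$ of the system.
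\end{rem}

\begin{rem}
Condition (ii) holds trivially if $\rho_0\equiv1$. So Theorem \ref{th:main} contains the global regularity of the $2$-D Euler equations, which cannot be read off from \eqref{eq:old}.
\end{rem}

\begin{rem}
We do not know whether one of the two terms in (iii) can be dropped.
\end{rem}

\subsubsection{The Els\"asser system and further consequences}

The proof uses only the structure of \eqref{eq:els}, and not the relation between $u-U$ and $\rho$. For a solution of \eqref{eq:els} we set
\[
b:=u-U,\quad \om:=\curl u,\quad \Om:=\curl U,\quad
N(t):=e+\|u(t)\|_{H^s}+\|U(t)\|_{H^s}+\|\nabla\rho(t)\|_{H^{s-1}}.
\]

\begin{theorem}\label{th:els}
Let $s>2$ and $0<T<+\infty$. Let $(\rho,u,U,\nabla\Pi)$ solve \eqref{eq:els} on $[0,T[\,\times\R^2$, with $0<\rho_*\leq\rho\leq\rho^*$, $\nabla\rho\in C([0,T[\,;H^{s-1})$ and $u,U,\nabla\Pi\in C([0,T[\,;H^s)$. Assume that $h\in L^1(0,T)$, where $h$ is one of the following functions:
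\begin{enumerate}[\rm(i)]
\item $h=1+\|\DD u\|_{L^\infty}$;
\item $h=1+\|\nabla b\|_{L^\infty}+\|\nabla^2\rho\|_{L^\infty}$;
\item $h=1+\|\om\|_{L^\infty}+\|\Om\|_{L^\infty}+\|\Delta\rho\|_{L^\infty}$.
\end{enumerate}
Then $N$ is bounded on $[0,T[$ by a constant depending only on $s$, $\rho_*$, $\rho^*$, $N(0)$ and $\|h\|_{L^1}$.
\end{theorem}

\begin{cor}\label{c:other}
Let $s>2$.
\begin{enumerate}[\rm(a)]
\item Replace the odd term in \eqref{eq:odd} by $\nabla\cdot\big(f(\rho)(\nabla u^\perp+\nabla^\perp u)\big)$, where $f$ is smooth and $f'\neq0$ on $[\rho_*,\rho^*]$. The three criteria of Theorem \ref{th:main} hold for the solutions constructed in \cite{Pageard} from data with $0<\rho_*\le\rho_0\le\rho^*$ and $\nabla\rho_0,u_0\in H^s$.
\item Let $(v,B)\in C([0,T^*[\,;H^s(\R^2))$ be a maximal solution of the ideal MHD equations
\[
\pa_tv+v\cdot\nabla v+\nabla\Pi=B\cdot\nabla B,\qquad \pa_tB+v\cdot\nabla B=B\cdot\nabla v,\qquad \nabla\cdot v=\nabla\cdot B=0.
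\]
If $T^*<+\infty$, then
\[
\int_0^{T^*}\|\nabla B\|_{L^\infty}\dd t=\int_0^{T^*}\|\DD(v+B)\|_{L^\infty}\dd t=\int_0^{T^*}\|\DD(v-B)\|_{L^\infty}\dd t=+\infty.
\]
\end{enumerate}
\end{cor}

For planar $H^s$ solutions, part (b) weakens the second condition in \eqref{eq:CF}. We are not aware of an earlier criterion involving only $\nabla B$.

\subsection{Strategy of the proof}

The $H^s$ estimate for \eqref{eq:els} requires the Lipschitz norms of both $u$ and $U$. In case (iii), the usual logarithmic inequality provides them once the pressure has been estimated. In cases (i) and (ii), one of the two norms is missing. The vorticities do not give it directly, because their equations contain a singular integral of the unknown.

Our way out uses the derivative $\pa_b=b\cdot\nabla$, which commutes with the transport operators of the system. In the plane, the gradient of a divergence-free field is controlled pointwise by its curl and by one directional derivative. This is the principle behind the theory of vortex patches \cite{Chemin}. Here, however, $b$ may vanish, as it does at every critical point of the density. We therefore work near each point $x$ at a length scale proportional to $|b(x)|$.

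\paragraph{The strain criterion.}
The flow of $u$ is bi-Lipschitz, so $b$ is of size $O(r)$ on balls of centre $x$ and radius $r\geq|b(x)|$. This yields uniform bounds for the $L^q$ averages of $\Om$ on those balls. For the smaller scales, we find a good unknown which propagates H\"older regularity of $\pa_bU$, at a cost which is only polynomial in the Lipschitz norms. Together, these facts give $\|\nabla U\|_{L^\infty}\lesssim\log N$.

\paragraph{The density criterion.}
The sum $\om+\Om$ is the $\pa_b$-derivative of a bounded function, up to a bounded error. For MHD, this is the generalised frozen-in vorticity of Vladimirov and Moffatt \cite{VM}; related formulas are used in \cite{Ohkitani,Pan}. This representation controls the large scales, as well as the time averages of the vorticities along trajectories. At small scales, $\pa_bU$ is essentially a material derivative of $b$, and we bound it by an interpolation in time of Landau--Kolmogorov type. The intermediate scales cost a factor $\log\log N$, which an Osgood-type argument can afford.

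\addcontentsline{toc}{section}{Organisation of the paper}
\section*{Organisation of the paper}

Section \ref{s:tools} gathers classical inequalities. Section \ref{s:common} contains the estimates shared by the three cases of Theorem \ref{th:els}, and settles case (iii). Cases (i) and (ii) occupy Sections \ref{s:strain} and \ref{s:density}. In Section \ref{s:proof} we deduce Theorem \ref{th:main} and Corollary \ref{c:other}.

\subsection*{Notation}

We write $w^\perp=(-w_2,w_1)$, $\nabla^\perp=(-\pa_2,\pa_1)$, $\curl w=\nabla^\perp\cdot w$ and $(\nabla w)_{ij}=\pa_iw_j$. The columns of $\nabla^\perp w$ are the vectors $\nabla^\perp w_j$, and the divergence of a matrix is taken column by column. Repeated indices are summed. The norm of $L^q(\R^2)$ is $\|\cdot\|_q$. For a vector field $w$, we set $D_w=\pa_t+w\cdot\nabla$ and call $X_w$ its flow.

We fix $p\in\,]2,+\infty[$ such that $H^{s-2}\hookrightarrow L^p$, and set $\alpha=1-2/p$. Then $H^{s-1}\hookrightarrow W^{1,p}\hookrightarrow C^{0,\alpha}$.

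From Section \ref{s:common} on, the constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $s$, $\rho_*$, $\rho^*$, $N(0)$, $\|h\|_{L^1}$ and on the Lebesgue exponent at hand, but on nothing else. Note that $T\leq\|h\|_{L^1}$.

\section{Tools}\label{s:tools}

\subsection{Product and commutator estimates}

For $\sigma>0$, Bony's decomposition and the embedding $L^2(\R^2)\hookrightarrow B^{-1}_{\infty,\infty}$ give (see \cite[Chapter 2]{BCD})
\begin{align}
\|fg\|_{H^\sigma}&\lesssim\|f\|_\infty\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_\infty,\label{eq:tame}\\
\|fg\|_{H^\sigma}&\lesssim\|f\|_\infty\|g\|_{H^\sigma}+\|\nabla f\|_{H^\sigma}\|g\|_2.\label{eq:tame2}
\end{align}
If $\Phi$ is smooth on a compact interval containing the range of $f$, then $\|\nabla\Phi(f)\|_{H^\sigma}\lesssim\|\nabla f\|_{H^\sigma}$ (see \cite[Section 2]{FGS}). We use this without further mention. With $|D|=(-\Delta)^{1/2}$, we also have the Kato--Ponce inequality \cite{KP,Li}: for $s>2$ and bounded $f$,
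\begin{equation}\label{eq:KP}
\big\|[|D|^s,f]g\big\|_2\lesssim\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|\nabla f\|_{H^{s-1}}\|g\|_\infty.
\end{equation}

\subsection{Div-curl estimates}

Calder\'on--Zygmund theory gives $\|\nabla w\|_q\lesssim\|\nabla\cdot w\|_q+\|\curl w\|_q$ for $w\in W^{1,q}$ and $1<q<+\infty$. Its logarithmic substitute in $L^\infty$, going back to \cite{BKM}, reads
\begin{equation}\label{eq:log}
\|\nabla w\|_\infty\lesssim\big(1+\|\nabla\cdot w\|_\infty+\|\curl w\|_\infty\big)\log\big(e+\|w\|_{H^s}\big).
\end{equation}
Wente's inequality (see \cite{CLMS}) states that, for $\varphi\in C^\infty_c(\R^2)$ and $f,g\in H^1(\R^2)$,
\begin{equation}\label{eq:wente}
\Big|\int\varphi\,\nabla^\perp f\cdot\nabla g\dd x\Big|\lesssim\|\nabla\varphi\|_2\|\nabla f\|_2\|\nabla g\|_2.
\end{equation}

Let now $w\in H^s$ be divergence-free, so that $\Delta w=\nabla^\perp\curl w=2\nabla\cdot\DD w$. Separating low and high frequencies and optimising the cut-off, one gets
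\begin{equation}\label{eq:interp}
\|w\|_\infty^2\lesssim\|w\|_2\min\big\{\|\curl w\|_\infty,\|\DD w\|_\infty\big\},\qquad\quad \|\nabla f\|_\infty^2\lesssim\|f\|_\infty\|\Delta f\|_\infty.
\end{equation}
Moreover, for every unit vector $\mathbf t$ we have the pointwise bound
\begin{equation}\label{eq:point}
|\nabla w|\lesssim|\mathbf t\cdot\nabla w|+|\curl w|.
\end{equation}
Indeed, after a rotation $\mathbf t=(1,0)$, and then $\pa_2w_2=-\pa_1w_1$ and $\pa_2w_1=\pa_1w_2-\curl w$.

\subsection{Mollifiers}

Fix a radial function $0\leq\phi\in C^\infty_c(\R^2)$, supported in the unit ball and of integral $1$. For $r>0$, set $\phi_r=r^{-2}\phi(\cdot/r)$ and $S_rf=\phi_r*f$. Then
\begin{equation}\label{eq:moll}
\|f-S_rf\|_\infty\leq r\|\nabla f\|_\infty,\qquad \|\nabla f-\nabla S_rf\|_\infty\lesssim r^\alpha\|f\|_{H^s},\qquad \|\nabla S_rf\|_\infty\lesssim r^{-2}\|f\|_2.
\end{equation}
The formula $[w\cdot\nabla,S_r]f(x)=\int\phi_r(x-y)\,(w(x)-w(y))\cdot\nabla f(y)\dd y$ and its $x$-derivative give
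\begin{equation}\label{eq:comm}
r^{-1}\big\|[w\cdot\nabla,S_r]f\big\|_\infty+\big\|\nabla[w\cdot\nabla,S_r]f\big\|_\infty\lesssim\|\nabla w\|_\infty\|\nabla f\|_\infty.
\end{equation}

\begin{lemma}\label{l:kernel}
There are smooth kernels $K_r$ such that $\nabla S_rw=K_r*\curl w$ for every divergence-free $w\in H^1$. They satisfy
\[
|K_r(z)|\lesssim(r+|z|)^{-2},\qquad|\nabla K_r(z)|\lesssim(r+|z|)^{-3},\qquad K_r(z)=K_{r'}(z)\ \text{ for }\ |z|\geq\max\{r,r'\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(z)=(2\pi)^{-1}\log|z|$. By the Biot--Savart law we can take $K_r=\nabla\nabla^\perp(\mathcal E*\phi_r)=r^{-2}K_1(\cdot/r)$. By the mean value property, $\mathcal E*\phi_r=\mathcal E$ for $|z|\geq r$. The three properties follow.
\end{proof}

\section{Estimates common to the three criteria}\label{s:common}

In Sections \ref{s:common} to \ref{s:density}, the assumptions of Theorem \ref{th:els} are in force. We use the notation
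\[
a:=\frac1\rho,\qquad P:=-a\nabla\Pi,\qquad v:=\frac{u+U}2,\qquad \zeta:=\curl v,\qquad M(t):=1+\|\nabla u(t)\|_\infty+\|\nabla U(t)\|_\infty.
\]

\subsection{The structure of the equations}

System \eqref{eq:els} says that $D_Uu=D_uU=P$ and $\pa_b\rho=0$, where $\pa_b=b\cdot\nabla=D_u-D_U$. The quantities $\int\rho|u|^2$ and $\int\rho|U|^2$ are conserved, so $\|u\|_2+\|U\|_2\lesssim1$.

Subtracting the two momentum equations, we find $D_wb=\pa_bw$ for each $w\in\{u,U,v\}$. Hence $b\circ X_w=b_0\cdot\nabla X_w$, and therefore $(\pa_bf)\circ X_w=b_0\cdot\nabla(f\circ X_w)$. Differentiation in time yields
\begin{equation}\label{eq:commute}
D_w\,\pa_bf=\pa_b\,D_wf\qquad\text{for }w\in\{u,U,v\}.
\end{equation}
As $X_w$ is a measure-preserving $C^1$ diffeomorphism, this holds whenever $f$ and $D_wf$ belong to $L^\infty_{\rm loc}([0,T[\,;W^{1,p})$. It holds along every trajectory if $\nabla f$ and $\nabla D_wf$ are continuous.

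For two matrices, set $\cB(A,A')=A_{11}(A'_{12}+A'_{21})-A'_{11}(A_{12}+A_{21})$. Write simply $\cB$ for $\cB(\nabla u,\nabla U)$. Taking the curl of the momentum equations, we get
\begin{equation}\label{eq:vort}
D_U\om=\cB+G,\qquad D_u\Om=-\cB+G,\qquad\text{where}\quad G:=\curl P=-\nabla^\perp a\cdot\nabla\Pi.
\end{equation}
The form $\cB(\cdot,\cdot)$ is antisymmetric and depends only on the symmetric parts of its arguments. So $\cB=-\cB(\nabla u,\nabla b)$, and
\begin{equation}\label{eq:B}
|\cB|\lesssim|\DD u|\,\min\big\{|\nabla U|,|\nabla b|\big\}.
\end{equation}
Taking the divergence instead, we get
\begin{equation}\label{eq:press}
\nabla\cdot P=F:=\pa_iU_j\,\pa_ju_i=\pa_i\pa_j(u_iU_j),\qquad\text{that is,}\qquad\Delta\Pi=\nabla\log\rho\cdot\nabla\Pi-\rho F.
\end{equation}

\subsection{Low regularity norms}

\begin{prop}\label{p:low}
In each of the cases {\rm(i)}, {\rm(ii)}, {\rm(iii)}, and for every $q\in[2,+\infty[$, we have on $[0,T[$
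\[
\|\om\|_q+\|\Om\|_q+\|\nabla\rho\|_q+\|\nabla\Pi\|_{H^1}+\|u\|_\infty+\|U\|_\infty+\|\nabla\Pi\|_\infty\lesssim1,\qquad \|G\|_\infty\lesssim\|\nabla\rho\|_\infty\lesssim h^{1/2}.
\]
In case {\rm(i)}, we have in addition $\|\nabla\rho\|_\infty\lesssim1$.
\end{prop}

\begin{proof}
Set $E_q=\|\om\|_q+\|\Om\|_q\approx\|\nabla u\|_q+\|\nabla U\|_q$. Differentiating the mass equation gives
\begin{equation}\label{eq:gradrho}
\big|D_u|\nabla\rho|\big|\lesssim|\DD u|\,|\nabla\rho|.
\end{equation}
Thus $\|\nabla\rho\|_\infty\lesssim1$ in case (i). In the other two cases, $\|\nabla\rho\|_\infty^2\lesssim h$ by \eqref{eq:interp}. Next, $\|\cB\|_q\lesssim hE_q$. This follows from \eqref{eq:B} in cases (i) and (ii), and from $\|\cB\|_q\lesssim E_{2q}^2\lesssim hE_q$ in case (iii). So \eqref{eq:vort} implies
\begin{equation}\label{eq:Eq}
E_q(t)\lesssim1+\int_0^t\big(hE_q+h^{1/2}\|\nabla\Pi\|_q\big)\dd\tau.
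\end{equation}
Testing $D_uU=P$ against $\nabla\Pi$ gives $\int a|\nabla\Pi|^2=-\int(u\cdot\nabla U)\cdot\nabla\Pi$. The divergence of $u\cdot\nabla U$ is $F=\pa_iU_j\pa_ju_i-\pa_jU_j\pa_iu_i$, which is a sum of Jacobians. We approximate $\nabla\Pi$ in $L^2$ by gradients of test functions and apply \eqref{eq:wente}. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:Pi2}
\|\nabla\Pi\|_2\lesssim\min\big\{\|u\|_\infty E_2,\;E_2^2\big\}.
\end{equation}

\textbf{Step 1: the bound for $E_2$.}
In cases (i) and (iii), $\|u\|_\infty\lesssim h^{1/2}$ by \eqref{eq:interp}. Then \eqref{eq:Eq}, \eqref{eq:Pi2} and the Gr\"onwall lemma give $E_2\lesssim1$.

In case (ii) we need a cancellation. We start from
\[
\frac12\frac{\rm d}{{\rm d}t}\big(\|\om\|_2^2+\|\Om\|_2^2\big)=\int(\om-\Om)\,\cB\dd x+2\int\zeta\,G\dd x,
\]
where the first integral is $O(hE_2^2)$. Since $\zeta G=-(\pa_iv_j-\pa_jv_i)\,\pa_ia\,\pa_j\Pi$ and $\nabla\cdot v=0$, integrations by parts give
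\[
\int\zeta\,G\dd x=\int\Big(\Delta a\;v\cdot\nabla\Pi-2\,v_i\,\pa_i\pa_ja\,\pa_j\Pi-(v\cdot\nabla a)\,\Delta\Pi\Big)\dd x.
\]
Here $\|\nabla^2a\|_\infty+\|\nabla^2\log\rho\|_\infty+\|\nabla\rho\|_\infty^2\lesssim h$. By \eqref{eq:press} and \eqref{eq:Pi2}, we deduce
\[
\int\zeta\,G\dd x=-\int(v\cdot\nabla\log\rho)\,F\dd x+O(hE_2^2),\qquad\text{with}\qquad F=-2\det\nabla v+\tfrac12\det\nabla b.
\]
Now $2v_1\det\nabla v=\nabla^\perp\cdot(v_1^2\,\nabla v_2)$ and $2v_2\det\nabla v=\nabla\cdot(v_2^2\,\nabla^\perp v_1)$. One more integration by parts and the inequality $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2\lesssim E_2$ yield
\[
\Big|\int(v\cdot\nabla\log\rho)\det\nabla v\dd x\Big|\lesssim h\,\|v\|_4^2\,\|\nabla v\|_2\lesssim hE_2^2.
\]
The term containing $\det\nabla b$ is bounded by a multiple of
\[
\|\nabla\rho\|_\infty\|v\|_4\|\nabla b\|_4\|\nabla b\|_2\lesssim h^{1/2}E_2^{1/2}(hE_2)^{1/2}E_2=hE_2^2.
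\]
So the Gr\"onwall lemma gives $E_2\lesssim1$ in this case too. By \eqref{eq:Pi2}, $\|\nabla\Pi\|_2\lesssim1$ in all cases.

\textbf{Step 2: higher integrability.}
From \eqref{eq:press} we get $\|\nabla^2\Pi\|_2\lesssim h^{1/2}+E_4^2$, whence $\|\nabla\Pi\|_4\lesssim h^{1/4}+E_4$. Then \eqref{eq:Eq} gives $E_4\lesssim1$. Consequently $\|\nabla\Pi\|_q\lesssim\|\nabla\Pi\|_{H^1}\lesssim h^{1/2}$, and \eqref{eq:Eq} gives $E_q\lesssim1$ for all $q\in[2,+\infty[$. In particular, $u$ and $U$ are bounded in $W^{1,4}\hookrightarrow L^\infty$. By \eqref{eq:gradrho},
\[
\|\nabla\rho(t)\|_q\lesssim1+\int_0^tE_q\,\|\nabla\rho\|_\infty\dd\tau\lesssim1.
\]
Going back to \eqref{eq:press}, we find $\|\nabla^2\Pi\|_2\lesssim1+\|\nabla\rho\|_4\|\nabla\Pi\|_4\lesssim1+\|\nabla^2\Pi\|_2^{1/2}$, so $\|\nabla\Pi\|_{H^1}\lesssim1$. Finally, $\|\nabla^2\Pi\|_4\lesssim\|\nabla\rho\|_8\|\nabla\Pi\|_8+E_8^2\lesssim1$. Hence $\nabla\Pi$ is bounded, and the estimate for $G$ follows.
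\end{proof}

\subsection{High regularity norms}

\begin{prop}\label{p:high}
In each of the three cases, for $0\leq t_1\leq t_2<T$ we have
\begin{equation}\label{eq:high}
\log N(t_2)-\log N(t_1)\lesssim1+\int_{t_1}^{t_2}M\dd t.
\end{equation}
Moreover, on $[0,T[$,
\begin{equation}\label{eq:MP}
M\lesssim\big(1+\|\om\|_\infty+\|\Om\|_\infty\big)\log N,\qquad\qquad\|\nabla P\|_\infty\lesssim\big(M^2+\|\nabla\rho\|_\infty\big)\log N.
\end{equation}
\end{prop}

\begin{proof}
We begin with the pressure. By Proposition \ref{p:low} and \eqref{eq:tame}, we have $\|F\|_2\lesssim1$ and $\|F\|_{H^{s-2}}\lesssim\|u\otimes U\|_{H^s}\lesssim N$. We apply \eqref{eq:tame} and \eqref{eq:tame2} to the two terms of $\Delta\Pi$ in \eqref{eq:press}, and then interpolate:
\[
\|\nabla\Pi\|_{H^{s-1}}\lesssim N+\|\nabla\rho\|_\infty\|\nabla\Pi\|_{H^{s-2}}\lesssim N+\|\nabla\rho\|_\infty\|\nabla\Pi\|_{H^{s-1}}^{(s-2)/(s-1)}.
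\]
By the Gagliardo--Nirenberg inequality, $\|\nabla\rho\|_\infty^{s-1}\lesssim\|\nabla\rho\|_2^{s-2}\|\nabla\rho\|_{H^{s-1}}\lesssim N$. Young's inequality then gives $\|\nabla\Pi\|_{H^{s-1}}\lesssim N$. As $H^{s-1}$ is an algebra, \eqref{eq:press} and \eqref{eq:tame2} now give $\|\nabla\Pi\|_{H^s}\lesssim N^2$, and in turn $\|P\|_{H^s}\lesssim N^2$. Inequality \eqref{eq:log}, applied to $u$, $U$ and $P$, proves \eqref{eq:MP}.

Next, set
\[
\mathcal N^2:=1+\big\|\sqrt\rho\,|D|^su\big\|_2^2+\big\|\sqrt\rho\,|D|^sU\big\|_2^2+\big\||D|^s\rho\big\|_2^2.
\]
The $L^2$ norms of $u$, $U$ and $\nabla\rho$ being bounded, we have $\mathcal N\approx N$. Consider the equation
\[
D_U|D|^su+a\nabla|D|^s\Pi=-[|D|^s,U]\cdot\nabla u-[|D|^s,a]\nabla\Pi.
\]
By \eqref{eq:KP} and the bounds for the pressure, its right-hand side is $O\big((M+h)N\big)$ in $L^2$. We multiply it by $\rho|D|^su$, which is legitimate because $U$ is Lipschitz. Since $D_U\rho=0$ and $\nabla\cdot u=0$, the left-hand side gives exactly $\frac12\frac{\rm d}{{\rm d}t}\|\sqrt\rho\,|D|^su\|_2^2$. We treat $U$ in the same way, and we apply \eqref{eq:KP} to $D_u|D|^s\rho=-[|D|^s,u]\cdot\nabla\rho$. The outcome is $\mathcal N'\lesssim(M+h)\,\mathcal N$, which implies \eqref{eq:high}.
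\end{proof}

\begin{proof}[Proof of Theorem \ref{th:els} in case {\rm(iii)}]
By \eqref{eq:high} and \eqref{eq:MP}, $\log N(t)\lesssim1+\int_0^th\log N\dd\tau$. The Gr\"onwall lemma gives the result.
\end{proof}

\section{The criterion on the strain}\label{s:strain}

In this section $h=1+\|\DD u\|_\infty$. By Proposition \ref{p:low}, the functions $b$, $\nabla\rho$, $\nabla\Pi$ and $G$ are bounded. We introduce the non-decreasing functions
\[
L(t):=\sup_{[0,t]}\log N,\qquad\qquad Q(t):=L(t)+\sup_{[0,t]}M.
\]

\subsection{Localised norms}

Fix $y\in\R^2$, and set $x(t)=X_u(t,y)$ and $m=|b_0(y)|$. No constant below depends on $y$ or on the radius $r$.

For all $x,x'$ we have $|(x-x')\cdot(u(x)-u(x'))|\leq h\,|x-x'|^2$. So $X_u(t,\cdot)$ is bi-Lipschitz, uniformly in $t<T$. Also $D_u|b|^2=2\,b\cdot(\DD u)b$, so $|b|\circ X_u\approx|b_0|$. As $b_0$ is Lipschitz, we conclude that
\begin{equation}\label{eq:bsize}
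|b(t,x(t))|\approx m\qquad\text{and}\qquad|b(t,x)|\lesssim m+|x-x(t)|\quad\text{for all }x.
\end{equation}
Take a radius $r>0$ with $r\geq m$, and define $d(t,x)=\big(r^2+|x-x(t)|^2\big)^{1/2}$. Since $D_U=D_u-\pa_b$, the above bounds give
\begin{equation}\label{eq:d}
|b|\lesssim d,\qquad|\nabla d|\leq1,\qquad|D_ud|+|D_Ud|\lesssim h\,d.
\end{equation}
For $2<q<+\infty$, we set $[f]_q:=r^{1-2/q}\,\|f/d\|_q$. Because $q>2$, the number $[1]_q$ is finite, and it is independent of $r$. Thus
\begin{equation}\label{eq:loc}
r^{-2/q}\,\|f\|_{L^q(|x-x(t)|\leq r)}\lesssim[f]_q\lesssim\|f\|_\infty.
\end{equation}
We apply the $L^q$ transport estimate to $f/d$, and the Calder\'on--Zygmund estimate to $V/d$ for a vector field $V\in W^{1,q}$. In view of \eqref{eq:d}, we obtain
\begin{align}
[f(t)]_q&\lesssim[f(0)]_q+\int_0^t[D_wf]_q\dd\tau\qquad\text{for }w\in\{u,U\},\label{eq:wtr}\\
[\nabla V]_q&\lesssim[\nabla\cdot V]_q+[\curl V]_q+[V/d]_q.\label{eq:wcz}
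\end{align}

These norms serve to prove two lemmas. The first one bounds averages of $\nabla U$.

\begin{lemma}\label{l:avg}
Let $2<q<+\infty$, $r\geq m$ and $0<\delta\leq r$. Then
\[
|\nabla S_\delta U(t,x(t))|\lesssim(r/\delta)^{2/q}+\log(2+1/r).
\]
\end{lemma}

The second one gives regularity of the tangential derivative below the scale $m$.

\begin{lemma}\label{l:tang}
Let $Z:=\pa_bU$ and assume $m>0$. Then, for $|x-x(t)|\leq\delta\leq m$,
\[
|Z(t,x)-Z(t,x(t))|\lesssim m\,(\delta/m)^\alpha\,Q(t)^4.
\]
\end{lemma}

We first show how they imply the criterion, and prove them in Subsection \ref{ss:tech}.

\subsection{Closing the estimates}

\begin{proof}[Proof of Theorem \ref{th:els} in case {\rm(i)}]
We claim that
\begin{equation}\label{eq:gradU}
\|\nabla U(t)\|_\infty\lesssim\|\Om(t)\|_\infty+L(t)+Q(t)^{1/2}.
\end{equation}
As $y$ is arbitrary, it is enough to bound $\nabla U$ at the point $(t,x(t))$. Set $r_*=e^{-L(t)/\alpha}$.

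If $m\leq r_*$, we use Lemma \ref{l:avg} with $r=\delta=r_*$. Together with \eqref{eq:moll}, it gives $|\nabla U|\lesssim|\nabla S_{r_*}U|+r_*^\alpha N\lesssim L$.

If $m>r_*$, we take $r=m$ and $\delta=m\,Q^{-4/\alpha}$. Lemma \ref{l:tang} and \eqref{eq:comm} give, at $(t,x(t))$,
\[
\pa_bU=S_\delta Z+O(m)=\pa_bS_\delta U+O(\delta Q^2)+O(m)=\pa_bS_\delta U+O(m).
\]
Lemma \ref{l:avg} with $q=16/\alpha$ gives $|\nabla S_\delta U|\lesssim Q^{1/2}+L$ at the same point. We divide by $|b|\approx m$ and apply \eqref{eq:point} with $\mathbf t=b/|b|$. This proves \eqref{eq:gradU}.

Now let $W=1+\|\om\|_\infty+\|\Om\|_\infty$. By \eqref{eq:vort}, \eqref{eq:B} and \eqref{eq:gradU},
\[
W(t)\lesssim1+\int_0^th\,\big(W+L+Q^{1/2}\big)\dd\tau.
\]
As $L$ and $Q$ are non-decreasing, the Gr\"onwall lemma gives $W\lesssim L+Q^{1/2}$. Then \eqref{eq:MP} yields $Q\lesssim L^2+LQ^{1/2}$, that is, $Q\lesssim L^2$. Therefore $W+\|\nabla U\|_\infty\lesssim L$. Since $|\nabla u|\lesssim|\DD u|+|\om|$, we get $M\lesssim h+L$. Inserting this in \eqref{eq:high}, we find $L(t)\lesssim1+\int_0^tL\dd\tau$. Hence $L\lesssim1$.
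\end{proof}

\subsection{Proof of the technical lemmas}\label{ss:tech}

\begin{proof}[Proof of Lemma \ref{l:avg}]
Since $|b|\lesssim d$ and $\curl b=\om-\Om$, inequality \eqref{eq:wcz} gives $[\nabla b]_q\lesssim1+[\om]_q+[\Om]_q$. By \eqref{eq:B}, $[\cB]_q\lesssim h\,[\nabla b]_q$. We apply \eqref{eq:wtr} to both equations in \eqref{eq:vort} and use the Gr\"onwall lemma. This gives $[\om]_q+[\Om]_q\lesssim1$, uniformly in the radius. By \eqref{eq:loc},
\begin{equation}\label{eq:morrey}
\|\Om(t)\|_{L^q(|x-x(t)|\leq R)}\lesssim R^{2/q}\qquad\text{for every }R\geq r.
\end{equation}
By Lemma \ref{l:kernel}, the quantity to be bounded is at most a multiple of
\[
\int(\delta+|z|)^{-2}\,|\Om(t,x(t)+z)|\dd z.
\]
The norm of $(\delta+|z|)^{-2}$ in $L^{q/(q-1)}$ is $O(\delta^{-2/q})$. So the region $|z|\leq r$ contributes $O((r/\delta)^{2/q})$. By \eqref{eq:morrey}, each ring $2^kr\leq|z|\leq2^{k+1}r$ with $k\geq0$ contributes $O(1)$, and $O(\log(2+1/r))$ such rings cover the region $r\leq|z|\leq1$. The region $|z|\geq1$ contributes $O(\|\Om\|_2)=O(1)$.
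\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tang}]
We take $r=m$, work on $[0,t]$ and write $Q=Q(t)$. Then $h\lesssim Q$. By \eqref{eq:MP} and the relation $\nabla\Pi=-\rho P$, we have $|\nabla P|+|\nabla^2\Pi|\lesssim Q^3$.

The equation for $\pa_b\Om$ contains the term $\cB(\pa_b\nabla u,\nabla U)$, which we cannot control. We remove it by introducing the good unknown
\[
\xi:=\pa_b\Om+\cB.
\]
Both $\nabla u$ and $\nabla U$ belong to $C([0,t];W^{1,p})\cap C^1([0,t];L^p)$, and $G\in C([0,t];W^{1,p})$. So \eqref{eq:commute} and \eqref{eq:vort} give, in $L^p$,
\[
D_u\xi=-\pa_b\cB+\pa_bG+D_u\cB=\cB(D_U\nabla u,\nabla U)+\cB(\nabla u,D_U\nabla U)+\pa_bG.
\]
From $D_Uu=P$ and $D_UU=P-Z$, we get
\[
D_U\nabla u=O(Q^3),\qquad\qquad D_U\nabla U=-\nabla Z+O(Q^3).
\]
Differentiating the identity $\pa_ba=0$ gives $|\pa_b\nabla a|\lesssim|\nabla b||\nabla a|\lesssim Q$. Hence $\pa_bG=O(Q^3)$. Altogether,
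\begin{equation}\label{eq:xi}
|D_u\xi|\lesssim h\,|\nabla Z|+Q^4.
\end{equation}

On the other hand, $\nabla\cdot Z=O(Q^2)$, $\curl Z=\xi+O(Q^2)$ and $|Z|\lesssim Q\,d$. So \eqref{eq:wcz} gives $[\nabla Z]_p\lesssim[\xi]_p+Q^2$. At the initial time, the bounds $|b|\lesssim d$ and $m\lesssim1$ give
\[
[\xi(0)]_p\lesssim m^{1-2/p}\,\|\nabla\Om(0)\|_p+1\lesssim1.
\]
By \eqref{eq:wtr}, \eqref{eq:xi} and the Gr\"onwall lemma, we obtain $[\xi(t)]_p+[\nabla Z(t)]_p\lesssim Q^4$. By \eqref{eq:loc}, the $L^p$ norm of $\nabla Z(t)$ on the ball $|x-x(t)|\leq m$ is $O(m^{1-\alpha}Q^4)$. Morrey's inequality concludes the proof.
\end{proof}

\section{The criterion on the density}\label{s:density}

In this section $h=1+\|\nabla b\|_\infty+\|\nabla^2\rho\|_\infty$. We no longer have any bound on the Lipschitz norms of the flows.

\subsection{A bounded potential for the vorticities}

Set $j:=\curl b=\om-\Om$. Since $D_u=D_v+\frac12\pa_b$ and $D_U=D_v-\frac12\pa_b$, the sum of the equations \eqref{eq:vort} reads $D_v\zeta=\frac14\pa_bj+G$. Define $J$ and $\Gamma$ by
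\[
D_vJ=\tfrac14\,j,\quad J(0)=0,\qquad\qquad D_v\Gamma=G,\quad\Gamma(0)=\zeta(0).
\]
Both functions are continuous, and $J\in L^\infty_{\rm loc}([0,T[\,;W^{1,p})$. By \eqref{eq:commute}, the function $\zeta-\pa_bJ$ solves the same problem as $\Gamma$. As $\|j\|_\infty+\|G\|_\infty\lesssim h$, we obtain
\begin{equation}\label{eq:pot}
\zeta=\Gamma+\nabla\cdot(bJ),\qquad\qquad\|\Gamma\|_\infty+\|J\|_\infty\lesssim1.
\end{equation}
It follows that $2D_uJ=\om-\Gamma$ and $2D_UJ=\Gamma-\Om$. Equivalently,
\[
\Om=2D_uJ+\Gamma-j,\qquad\qquad\om=-2D_UJ+\Gamma+j.
\]
We integrate the first identity along the flow of $u$, and the second along the flow of $U$. For every compact interval $I\subset[0,T[$, we get
\begin{equation}\label{eq:mean}
\Big|\int_I\Om\big(t,X_u(t,y)\big)\dd t\Big|+\Big|\int_I\om\big(t,X_U(t,y)\big)\dd t\Big|\lesssim1.
\end{equation}
This holds for almost every $y$, and then for every $y$ by continuity.

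\subsection{The Lipschitz norm on short time intervals}

\begin{prop}\label{p:short}
There is a constant $c\in\,]0,1]$, with $c\approx1$, such that the following holds. Let $L\geq2$ be an integer and let $I\subset[0,T[$ be a compact interval such that
\[
\sup_I\log N\leq L\qquad\text{and}\qquad\int_Ih\dd t\leq\frac cL.
\]
Then $\displaystyle\int_IM\dd t\lesssim\log L$.
\end{prop}

\begin{proof}
Let $\ell>0$ be the length of $I$. Since $h\geq1$, we have $\ell\leq1$.

\textbf{Step 1: a rough bound.}
Let $W=\sup_I\big(1+\|\om\|_\infty+\|\Om\|_\infty\big)$. By \eqref{eq:MP}, $M\lesssim WL$ on $I$. By \eqref{eq:vort} and \eqref{eq:B}, we then have $|D_u\Om|+|D_U\om|\lesssim h\,WL$. So the oscillation over $I$ of $\Om$ along a trajectory of $u$ is at most $C_0cW$, with $C_0\lesssim1$ independent of $c$. The same is true of $\om$ along a trajectory of $U$. By \eqref{eq:mean}, the corresponding mean values over $I$ are $O(1/\ell)$. Thus $W\leq C/\ell+2C_0cW$. We fix $c=\min\{1,1/(4C_0)\}$ and obtain
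\begin{equation}\label{eq:rough}
\|\Om\|_\infty\lesssim1/\ell\qquad\text{and}\qquad M\lesssim L/\ell\qquad\text{on }I.
\end{equation}
It remains to replace this factor $L$ by $\log L$, in the mean over $I$. From now on we fix $(t,x)\in I\times\R^2$, and set $m=|b(t,x)|$ and $r_*=e^{-L/\alpha}$.

\textbf{Step 2: large scales.}
We claim that
\begin{equation}\label{eq:large}
|\nabla S_rU(t,x)|\lesssim L\,h(t)+m/r\qquad\text{for all }r\geq r_*.
\end{equation}
Since $U=v-b/2$ and $|\nabla S_rb|\leq h$, it suffices to prove this for $v$. For $r\geq1$ it follows from \eqref{eq:moll}. For $r<1$, Lemma \ref{l:kernel} and \eqref{eq:pot} give
\[
\nabla S_rv=\nabla S_1v+(K_r-K_1)*\big(\Gamma+\nabla\cdot(bJ)\big),
\]
where $K_r-K_1$ is smooth and supported in the unit ball. We move the divergence onto the kernel and use $|b(t,x-z)|\leq m+h(t)|z|$. This gives
\[
|\nabla S_rv(t,x)|\lesssim1+\int_{|z|\leq1}\Big(\frac1{(r+|z|)^2}+\frac{m+h(t)|z|}{(r+|z|)^3}\Big)\dd z\lesssim h(t)\Big(1+\log\frac1r\Big)+\frac mr,
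\]
which proves \eqref{eq:large}.

If $m\ell\leq r_*$, we take $r=r_*$ in \eqref{eq:large}. Together with \eqref{eq:moll}, this gives
\begin{equation}\label{eq:degen}
|\nabla U(t,x)|\lesssim L\,h(t)+1/\ell.
\end{equation}
In Steps 3 and 4 we assume instead that $m\ell>r_*$.

\textbf{Step 3: intermediate scales.}
Set $\delta=m\ell L^{-4}$. By Lemma \ref{l:kernel}, $\|K_\delta-K_{m\ell}\|_1\lesssim\log L$. Using \eqref{eq:rough}, and \eqref{eq:large} with $r=m\ell$, we get
\begin{equation}\label{eq:inter}
|\nabla S_\delta U(t,x)|\lesssim L\,h(t)+\ell^{-1}\log L.
\end{equation}

\textbf{Step 4: small scales.}
Write $f^\sharp=f-S_\delta f$, where the number $\delta$ is now frozen. Divide $I$ into $L^3$ intervals of length $\vartheta=\ell L^{-3}$. Let $I'$ be the one containing $t$, and let $\bar h(t)$ be the mean value of $h$ over $I'$. Note that $\bar h$ does not depend on $x$, and that $\int_I\bar h=\int_Ih$.

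Let $x(\tau)$ be the trajectory of $u$ with $x(t)=x$. Since $D_ub=\pa_bu$ and $\vartheta\sup_IM\lesssim1$, we have $|b(\tau,x(\tau))|\lesssim m$ for $\tau\in I'$. Consider
\[
\beta(\tau):=b^\sharp(\tau,x(\tau)),\qquad\qquad\gamma(\tau):=(\pa_bU^\sharp)(\tau,x(\tau)).
\]
Applying ${\rm Id}-S_\delta$ to the equations $D_ub=\pa_bu$ and $D_uU=P$, and using $u=U+b$, we find
\[
D_ub^\sharp=\pa_bU^\sharp+\pa_bb^\sharp+[b\cdot\nabla,S_\delta]u-[u\cdot\nabla,S_\delta]b,\qquad\quad D_uU^\sharp=P^\sharp-[u\cdot\nabla,S_\delta]U.
\]
We apply $\pa_b$ to the second identity and use \eqref{eq:commute}. By \eqref{eq:moll}, \eqref{eq:comm} and \eqref{eq:MP}, we obtain on $I'$
\[
|\beta|\lesssim\delta M,\qquad|\beta'-\gamma|\lesssim m\,h+\delta M^2,\qquad|\gamma'|\lesssim m\big(\|\nabla P\|_\infty+M^2\big)\lesssim mL\,(M^2+h).
\]
We now compare $\gamma(t)$ with its mean value over $I'$. By \eqref{eq:rough} and the bound $L\int_Ih\leq1$,
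\[
|\gamma(t)|\leq\frac1\vartheta\Big|\int_{I'}\gamma\dd\tau\Big|+\int_{I'}|\gamma'|\dd\tau
\lesssim\frac{\delta L}{\vartheta\ell}+m\,\bar h(t)+\frac{\delta L^2}{\ell^2}+\frac{m\,\vartheta L^3}{\ell^2}+m\lesssim m\Big(\bar h(t)+\frac1\ell\Big).
\]
The field $U^\sharp$ is divergence-free, and $|\curl U^\sharp|\lesssim1/\ell$ by \eqref{eq:rough}. So \eqref{eq:point}, with $\mathbf t=b(t,x)/m$, gives
\begin{equation}\label{eq:small}
|\nabla U^\sharp(t,x)|\lesssim\bar h(t)+1/\ell.
\end{equation}

\textbf{Step 5: conclusion.}
We collect \eqref{eq:degen}, \eqref{eq:inter} and \eqref{eq:small}, take the supremum in $x$ and use $\nabla u=\nabla U+\nabla b$. For almost every $t\in I$, we find
\[
M(t)\lesssim L\,h(t)+\bar h(t)+\ell^{-1}\log L.
\]
Integration over $I$ ends the proof.
\end{proof}

\subsection{End of the argument}

\begin{proof}[Proof of Theorem \ref{th:els} in case {\rm(ii)}]
Let $n_0\geq1$ be an integer with $2^{n_0}>\log N(0)$. Suppose that $\log N$ reaches the value $2^{n_1}$ on $[0,T[$, for some integer $n_1>n_0$. For $n_0\leq n\leq n_1$, let $t_n$ be the first time at which $\log N=2^n$.

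For $n>n_0$, set $\varepsilon_n=\int_{t_{n-1}}^{t_n}h\dd t$. The interval $[t_{n-1},t_n]$ is the union of at most $1+2^n\varepsilon_n/c$ intervals to which Proposition \ref{p:short} applies with $L=2^n$. By \eqref{eq:high},
\[
2^{n-1}\lesssim1+\int_{t_{n-1}}^{t_n}M\dd t\lesssim n\,\big(1+2^n\varepsilon_n\big).
\]
The constant here is independent of $n_0$. So we can fix $n_0\lesssim1$ large enough that this forces $\varepsilon_n\gtrsim1/n$ for $n_0<n\leq n_1$. Then
\[
\sum_{n_0<n\leq n_1}\frac1n\lesssim\int_0^Th\dd t.
\]
As the harmonic series diverges, $n_1\lesssim1$. Hence $N\lesssim1$, and the proof of Theorem \ref{th:els} is complete.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{c:other}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first recall the reduction of \cite{FV}. Set $b=\nabla^\perp\log\rho$, $U=u-b$ and $\Pi=\pi-\rho\om$. Since $\nabla\cdot u=0$, we have $\nabla u^\perp=\nabla^\perp u-\om\,{\rm Id}$. Therefore
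\[
\nabla\cdot(\rho\nabla u^\perp)=-\rho\,\pa_bu-\nabla(\rho\om),
\]
and the momentum equation becomes $\rho D_Uu+\nabla\Pi=0$. Applying $\nabla^\perp$ to $D_u\log\rho=0$ gives $D_ub=\pa_bu$, that is, $D_uU=D_Uu$. As $\pa_b\rho=0$, system \eqref{eq:els} holds.

The density stays between $\rho_*$ and $\rho^*=\|\rho_0\|_\infty$, and $u,U\in C([0,T^*[\,;H^s)$. By \cite[Remark 1.3]{FGS}, $\nabla\Pi\in C([0,T^*[\,;H^{s-1})$. Equation \eqref{eq:press} and the algebra property of $H^{s-1}$ improve this to $C([0,T^*[\,;H^s)$. Moreover, by \eqref{eq:interp},
\begin{equation}\label{eq:transl}
\|\nabla b\|_\infty\lesssim\|\nabla^2\rho\|_\infty+\|\nabla\rho\|_\infty^2\lesssim\|\nabla^2\rho\|_\infty,\qquad\quad\|\Om\|_\infty\lesssim\|\om\|_\infty+\|\Delta\rho\|_\infty,
\end{equation}
with constants depending only on $\rho_*$ and $\rho^*$. So each of the conditions of Theorem \ref{th:main} implies the corresponding condition of Theorem \ref{th:els}.

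It follows that $u$ and $\nabla\log\rho$ are bounded in $H^s$ on $[0,T[$. Since $\|\rho-1\|_2$ is conserved, $\rho-1$ is bounded in $H^{s+1}$. The existence time in \cite{FGS} is bounded below in terms of these norms and of $s$, $\rho_*$, $\rho^*$ (see Subsection 5.1 there, and also \cite[Theorem 1.1]{Pageard}). We restart the solution at a time close enough to $T$ and use uniqueness. This extends it beyond $T$, so $T<T^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:other}]
(a) By \cite[Theorem 1.1]{Pageard}, there is a unique local solution with $\nabla\rho$, $u$ and $\nabla\Pi$ continuous in time with values in $H^s$, where $\Pi=\pi-f(\rho)\om$. Its existence time depends only on $s$, $f$, $\rho_*$, $\rho^*$, $\|\nabla\rho_0\|_{H^s}$ and $\|u_0\|_{H^s}$. It solves \eqref{eq:els} with $U=u-\nabla^\perp g(\rho)$, where $g'(\rho)=2f'(\rho)/\rho$. The bounds \eqref{eq:transl} still hold, now with constants depending also on $f$, so Theorem \ref{th:els} applies. As $g$ has a smooth inverse, the $H^s$ bound for $b=\nabla^\perp g(\rho)$ gives one for $\nabla\rho$. We conclude by restarting, as above.

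(b) For either choice of sign, the functions $\rho\equiv1$, $u=v\pm B$ and $U=v\mp B$ solve \eqref{eq:els}, with $b=\pm2B$. The regularity of $\nabla\Pi$ follows from \eqref{eq:press}. If one of the three integrals were finite, case (i) or (ii) of Theorem \ref{th:els} would bound $(v,B)$ in $H^s$ on $[0,T^*[$. The local existence time in $H^s$ is bounded below in terms of the norm of the data (see for instance \cite{CMZ}). This contradicts the maximality of $T^*$.
\end{proof}

\end{document}
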